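\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HD}{\operatorname{HD}}

\title[Siegel disk boundaries are nowhere Lipschitz]{The boundaries of Siegel disks of dissipative H\'enon maps with Herman rotation number are nowhere Lipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yampolsky and Yang showed that the boundary of the golden-mean Siegel disk of a quadratic H\'enon map with very small Jacobian is not $C^1$-smooth. We prove that no open piece of the boundary is even a Lipschitz graph, for dissipative H\'enon maps of any degree and any Jacobian, and for all Herman rotation numbers. Some arithmetic condition is necessary: we construct Siegel disks with $C^\infty$ boundary for every value of the stable multiplier. In the case studied by Yampolsky and Yang, we also show that the boundary has the same Hausdorff dimension as for the quadratic polynomial, which is greater than one.
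\end{abstract}

\maketitle

\section{Introduction}

By a complex H\'enon map we mean a finite composition $H$ of automorphisms of $\C^2$ of the form
\[
(x,y)\mapsto (p(x)-by,\,x),
\]
where $p$ is a polynomial of degree at least two and $b\neq 0$. The Jacobian of $H$ is constant, and $H$ is \emph{dissipative} if this constant has modulus less than one. We consider maps which have a fixed point with multipliers
\[
\mu=e^{2\pi i\theta},\quad \theta\in\R\setminus\mathbb{Q},\qquad\text{and}\qquad \nu,\quad 0<|\nu|<1.
\]
In degree two, such a map is affinely conjugate to
\[
H_{\mu,\nu}(x,y)=(x^2+(\mu+\nu)x-\mu\nu y,\;x).
\]
For $\nu=0$ this formula reduces to the quadratic polynomial $x^2+\mu x$.

The map $H$ is called \emph{semi-Siegel} if it is linearizable near the fixed point. By Siegel's theorem, this is the case for Diophantine $\theta$. The linearization then extends to a biholomorphism $\Phi$ from $\D\times\C$ onto a maximal domain, the \emph{Siegel cylinder}, with $H(\Phi(z,t))=\Phi(\mu z,\nu t)$ (see \cite{BS,MNTU}). We write
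\[
\phi(z)=\Phi(z,0),\qquad \Delta=\phi(\D),\qquad \partial\Delta=\overline\Delta\setminus\Delta,
\]
and call $\Delta$ the \emph{Siegel disk} of $H$, and $\theta$ its \emph{rotation number}.

Let $\theta_*=(\sqrt5-1)/2$ and $\mu_*=e^{2\pi i\theta_*}$. Denote by $\Delta_\nu$ the Siegel disk of $H_{\mu_*,\nu}$, and by $\Delta_0$ that of $x^2+\mu_*x$. The first half of the following statement is due to Gaidashev, Radu and Yampolsky, and the second to Yampolsky and Yang:

\begin{thm}[\cite{GaRY,YY}]\label{thm:known}
There exists $\delta>0$ such that for $|\nu|<\delta$ the set $\partial\Delta_\nu$ is a Jordan curve, and this curve is not $C^1$-smooth.
\end{thm}

\noindent
Yang later proved that these curves are not rigid \cite{Y1}, and that for a dense $G_\delta$ set of small $\nu$ they are not quasicircles \cite{Y2}. All of these results rest on the hyperbolicity of golden-mean renormalization \cite{GaY}, and so they concern one rotation number and maps close to a one-dimensional one.

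For polynomials much more is true. Let $\cH$ be the set of \emph{Herman numbers}, that is, of irrational $\theta$ such that every analytic circle diffeomorphism with rotation number $\theta$ is analytically conjugate to a rotation. It contains all Diophantine numbers, and so has full measure (see \cite{Yo}). By an argument of Ghys \cite{Gh}, a Jordan curve which bounds a polynomial Siegel disk with $\theta\in\cH$ passes through a critical point, and hence is not smooth. A H\'enon map has no critical points. One may therefore ask whether non-smoothness survives when the Jacobian is not small. We show that it does, in a stronger form.

Call $X\subset\C^2$ a \emph{Lipschitz graph} if there is a complex linear functional $\ell$ such that
\begin{equation}\label{eq:lip}
|\Re\ell(p-p')|\geq|p-p'|\qquad\text{for all }p,p'\in X.
\end{equation}
In other words, $X$ is the graph of a Lipschitz map, with any constant, over a subset of a real line. A $C^1$-smooth curve is locally of this form. A set is \emph{nowhere Lipschitz} if none of its non-empty relatively open subsets is a Lipschitz graph.

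\begin{mainthm}
Let $\Delta$ be the Siegel disk of a dissipative semi-Siegel H\'enon map, and let $\theta$ be its rotation number.
\begin{enumerate}
\item Either $\partial\Delta$ is a $C^1$-smooth Jordan curve, or it is nowhere Lipschitz.
\item If $\theta\in\cH$, then $\partial\Delta$ is nowhere Lipschitz. In particular, it is not $C^1$-smooth near any of its points, and the points at which it has no tangent line form a residual subset of $\partial\Delta$.
\end{enumerate}
\end{mainthm}

\noindent
We do not assume that $\partial\Delta$ is a curve. The first alternative does occur, so the arithmetic condition in (2) cannot be dropped for any value of $\nu$:

\begin{thm}\label{thm:smooth}
Let $0<|\nu|<1$. For a dense set of $\theta\in\R$, the map $H_{e^{2\pi i\theta},\nu}$ is semi-Siegel and the boundary of its Siegel disk is a $C^\infty$-smooth Jordan curve.
\end{thm}

In the setting of Theorem~\ref{thm:known} we also determine the Hausdorff dimension $\HD$ of the boundary. Graczyk and Jones \cite{GJ} proved that $\HD(\partial\Delta_0)>1$.

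\begin{thm}\label{thm:dim}
There exists $\delta>0$ such that $\HD(\partial\Delta_\nu)=\HD(\partial\Delta_0)$ for $|\nu|<\delta$. In particular, every subarc of $\partial\Delta_\nu$ has dimension greater than one.
\end{thm}

\noindent
It is natural to expect that $\HD(\partial\Delta)>1$ for all rotation numbers of bounded type and all $|\nu|<1$. We do not prove this, and in that generality we do not exclude rectifiable boundaries.

The proof of the Main Theorem does not use renormalization. A Lipschitz piece of $\partial\Delta$ gives an invariant field of convex cones. An argument in the spirit of the Gottschalk--Hedlund theorem \cite{GH} shows that these cones are degenerate, which forces $|\phi'|$ to vary slowly. An identity for $\det(\phi',\phi'')$ then shows that $\overline\Delta$ is normally contracted. Finally, we apply Ghys' argument on a center manifold provided by Bonatti and Crovisier \cite{BC}. The idea of making the dynamics on a center manifold holomorphic by a quasiconformal change of variable is due to Lyubich, Radu and Tanase \cite{LRT}, who used it near a fixed point.

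The proof of Theorem~\ref{thm:smooth} follows the scheme of Avila, Buff and Ch\'eritat \cite{ABC} for quadratic polynomials. The closest precedent of Theorem~\ref{thm:dim} is the result of Lyubich and Martens \cite{LM} that the invariant measure on the attractor of a period-doubling H\'enon map has universal dimension.

\section{Review of Siegel disks, center manifolds and renormalization}

This section collects the known results which we use.

\subsection{Siegel disks}\label{sec:siegel}
The points with bounded two-sided orbit under a H\'enon map lie in a ball, whose radius is locally uniform in the coefficients of the map. Each iterate has finitely many fixed points \cite{FM}. In particular, any holomorphic solution $\psi:\D_r\to\C^2$ of
\begin{equation}\label{eq:lin}
H(\psi(z))=\psi(\mu z),\qquad \psi'(0)\neq0,
\end{equation}
is bounded. If $H$ is dissipative and $\theta$ is irrational, such a solution extends to an injective linearizing map on $\D_r\times\C$ (see \cite{BS,MNTU}). Thus $H$ is semi-Siegel as soon as \eqref{eq:lin} has a solution, and the Taylor series of $\phi$ has radius of convergence exactly $1$.

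Since $\phi$ is an embedding, $\partial\Delta$ is the intersection of the closures of the sets $\phi(\{r<|z|<1\})$. Hence it is compact and connected. By the maximum principle, it is not a point.

We will need the following one-dimensional result.

\begin{thm}[Ghys \cite{Gh}]\label{thm:ghys}
Let $K\subset\C$ be a closed Jordan domain, and let $g$ be univalent near $K$, with $g(K)=K$. Suppose that $g|_{\partial K}$ is topologically conjugate to the rotation by $\theta\in\cH$. Then $K$ lies in an open Jordan domain $D$ with $g(D)=D$.
\end{thm}

\noindent
Indeed, by reflection, the Riemann map of the exterior of $K$ conjugates $g$ to an analytic circle diffeomorphism with rotation number $\pm\theta$. Linearizing it, one obtains invariant Jordan curves which surround $K$ and are arbitrarily close to it.

\subsection{Center manifolds}
We use the main theorem of \cite{BC}, applied to the inverse map.

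\begin{thm}[Bonatti--Crovisier]\label{thm:bc}
Let $K$ be a compact invariant set of a $C^1$ diffeomorphism $f$. Suppose that there is an invariant splitting $E^c\oplus E^s$ over $K$, and constants $M>0$ and $\lambda<1$, such that
\[
|Df^n u|\leq M\lambda^n\min(1,|Df^nv|)
\]
for all $n\geq 1$, $p\in K$, and unit vectors $u\in E^s(p)$, $v\in E^c(p)$. Suppose also that the strong stable manifold of each $p\in K$ meets $K$ only at $p$. Then $K$ lies in the interior of a $C^1$ submanifold $S$, tangent to $E^c$ along $K$, such that $f$ maps a neighbourhood of $K$ in $S$ into $S$.
\end{thm}

\subsection{Golden-mean renormalization}\label{sec:renorm}
The facts below depend on the computer-assisted work \cite{GaY}. They are used only for Theorem~\ref{thm:dim}. Here and in Section~\ref{sec:dim} we give $\C^2$ the maximum norm.

View the golden-mean rotation as a pair of translations of two adjacent closed intervals $I_1$, $I_2$, and let $I=I_1\cup I_2$. A dynamical partition of even depth tiles $I_1$ and $I_2$ by the images of finitely many affine contractions
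\[
a_e:I_{j(e)}\to I_{i(e)},
\]
and both values of $j(e)$ occur.

\begin{thm}[{\cite[\S\S2, 4]{GaRY}, \cite[\S3.1]{YY}}]\label{thm:renorm}
One can choose the depth of the partition, constants $\delta,\eps_0>0$, a topological embedding $\chi:I\to\C$, and holomorphic functions $g_e$ with $|g_e'|\leq1/2$ on the $\eps_0$-neighbourhood of $\chi(I_{j(e)})$, so that the following holds. Put $\gamma_*=(\chi,\chi)$, and let $|\nu|<\delta$. For all large $n$ there are topological embeddings $\gamma_n:I\to\C^2$, and holomorphic maps $\Psi_{n,e}$ from the $\eps_0$-neighbourhood of $\gamma_*(I_{j(e)})$ to $\C^2$, such that:
\begin{enumerate}
\item $\gamma_n(I)$ is a subarc of $\partial\Delta_\nu$, written in other holomorphic coordinates;
\item $\Psi_{n,e}\circ\gamma_{n+1}=\gamma_n\circ a_e$ on $I_{j(e)}$;
\item $\gamma_n\to\gamma_*$ and $\Psi_{n,e}\to\Psi_e$ uniformly, where
\[
\Psi_e(x,y)=(g_e(x),g_e(x)),
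\]
except that for one index $e$ with each value of $j(e)$ we have $\Psi_e(x,y)=(g_e(x),g_e(y))$.
\end{enumerate}
\end{thm}

In the language of these papers, $\gamma_n$ is the renormalization arc of the $n$-th renormalized pair. The map $\Psi_{n,e}$ is the change of coordinates from level $n+1$ to level $n$, followed by a composition of the two maps of the $n$-th pair. The two exceptional indices are those for which this composition is empty. The bound on $g_e'$ is obtained by passing to an iterate of the renormalization operator \cite[Proposition 2.2]{GaRY}. For $\nu=0$, the curve $\partial\Delta_0$ is placed on the diagonal of $\C^2$.

Finitely many iterates of any subarc cover $\partial\Delta_\nu$. Hence all subarcs have the same dimension, and $\HD(\gamma_n(I))=\HD(\partial\Delta_\nu)$.

\section{Proof of Main Theorem}

\subsection{Preliminaries}
Set
\[
A(z)=DH(\phi(z)),\qquad A_n(z)=DH^n(\phi(z)),\qquad V(z)=iz\phi'(z).
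\]
The matrices $A(z)$ and their inverses are uniformly bounded, and
\begin{equation}\label{eq:cocycle}
\det A(z)=\mu\nu,\qquad A(z)\phi'(z)=\mu\phi'(\mu z),\qquad A(z)V(z)=V(\mu z).
\end{equation}

\begin{lem}\label{lem:inj}
If $\phi$ extends continuously to $\overline\D$, then the extension is a homeomorphism onto $\overline\Delta$. In this case no two distinct points of $\overline\Delta$ have asymptotic forward orbits.
\end{lem}

\begin{proof}
Suppose $\phi(z_0)=\phi(cz_0)$ with $z_0\neq0$ and $|c|\leq1$. Applying the iterates of $H$, we get $\phi(z)=\phi(cz)$ on a dense subset of the circle $|z|=|z_0|$, and hence on the disk which it bounds. Differentiating at $0$ gives $c=1$. The second claim follows, since $H|_{\overline\Delta}$ is conjugate to an isometry.
\end{proof}

We say that a continuous invariant field of complex lines $E$ over a compact invariant set has \emph{uniform exponent} $\kappa$ if $\frac1n\log\|DH^n|_E\|\to\kappa$ uniformly. This holds whenever $\log\|DH|_E\|$ has integral $\kappa$ for every invariant probability measure.

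\begin{lem}\label{lem:compl}
If $E$ has uniform exponent $0$ or $\log|\nu|$, then it has a continuous invariant complement, whose uniform exponent is the other of these two numbers.
\end{lem}

\begin{proof}
Since $|\det DH|=|\nu|$, the quotient bundle $\C^2/E$ has the other exponent. The continuous complements of $E$ form an affine space over the Banach space of continuous sections of $\operatorname{Hom}(\C^2/E,E)$, and $H$ acts on it by an invertible affine map. As the two exponents differ, some positive or negative iterate of this map is a contraction. Its unique fixed point is the required complement.
\end{proof}

From now until the end of \S\ref{sec:wronskian}, \emph{we assume that $\Gamma=U\cap\partial\Delta$ is a non-empty Lipschitz graph for some open set $U\subset\C^2$.} The rotation number is an arbitrary irrational.

\subsection{Boundary values of the linearizing map}

\begin{prop}\label{prop:bv}
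The map $\phi$ extends continuously to $\overline\D$ and is absolutely continuous on $S^1$. The function $V$ belongs to the Hardy class $\mathrm{H}^1$, and $V(e^{it})=\frac{d}{dt}\phi(e^{it})$ almost everywhere. Moreover, there are an open arc $J\subset S^1$ and a complex linear functional $\ell$ such that $\Re\ell(V)\geq|V|$ almost everywhere on $J$.
\end{prop}

\begin{proof}
Choose linear coordinates $(x,y)$ in which $x=\ell$ is the functional in \eqref{eq:lip}. Since $\partial\Delta$ is a non-trivial continuum, $\Gamma$ contains one as well, and $\Re x$ maps the latter homeomorphically onto an interval. After shrinking $U$, we may thus assume that $\Gamma$ is an open arc. Its projection $x(\Gamma)$ is the graph $\{s+i\alpha(s)\}$ of a continuous function on an open interval. In particular, $x\circ\phi$ is not constant.

Call $Q\times D\Subset U$ a \emph{box} if $D$ is a round disk,
\[
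Q=\{s+i(\alpha(s)+t):\ |s-s_0|<\eta,\ |t|<\eta\},
\]
the part of $\Gamma$ over $Q$ lies in $Q\times D$, and $\overline Q\times\partial D$ is disjoint from $\overline\Delta$. Every $p\in\Gamma$ lies in arbitrarily small boxes, because the line $x=x(p)$ meets $\overline\Delta\cap U$ in a countable set.

The arc $\beta=Q\cap x(\Gamma)$ divides $Q$ into two Jordan domains $Q^\pm$. The projections
\[
x:\Delta\cap(Q^\pm\times D)\to Q^\pm
\]
are proper, and so have finite degrees $m^\pm\geq0$. Since $\Delta$ meets the box and $x|_\Delta$ is open, $m^++m^-\geq1$. Choose a box for which $m^++m^-$ is minimal, and suppose, say, that $m^+\geq1$.

No point $p'\in\Delta\cap(Q\times D)$ lies over $\beta$. Otherwise, take a smaller box around the point of $\Gamma$ over $x(p')$, with closure disjoint from $p'$. All values close to $x(p')$ have a preimage close to $p'$, so the new box has a smaller total degree.

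It follows that as $x\in Q^+$ tends to $x_0\in\beta$, all $m^+$ points $(x,y_k(x))$ of $\Delta\cap(Q\times D)$ over $x$ tend to the point of $\Gamma$ over $x_0$. If $m^+\geq2$, then $\prod_{k\neq l}(y_k(x)-y_l(x))$ is a non-zero holomorphic function on $Q^+$ which tends to zero on $\beta$. Extending it by zero to $Q$, we contradict Rad\'o's theorem. Hence $m^+=1$, and $x\circ\phi$ has an inverse branch $\psi:Q^+\to\D$ with $|\psi|\to1$ on $\beta$.

Let $R$ map the upper half-plane conformally onto $Q^+$. It extends to a homeomorphism of the closures. By reflection, $\psi\circ R$ extends analytically across an interval of $R^{-1}(\beta)$, and it is invertible near some point of this interval. Thus $x\circ\phi=R\circ(\psi\circ R)^{-1}$ on a one-sided neighbourhood of an open arc $J\subset S^1$. Therefore $\phi$ extends continuously to $J$, and maps it injectively into $\Gamma$.

Replacing $\ell$ by $-\ell$ if necessary, we may assume that $\Re\ell\circ\phi$ increases along $J$. By \eqref{eq:lip},
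\begin{equation}\label{eq:incr}
|\phi(e^{it'})-\phi(e^{it})|\leq\Re\ell\big(\phi(e^{it'})-\phi(e^{it})\big)\qquad\text{for }t<t'\text{ along }J.
\end{equation}
Finitely many of the arcs $\mu^nJ$ cover $S^1$. By \eqref{eq:lin}, the map $\phi$ therefore extends continuously to $\overline\D$, and has bounded variation on $S^1$. Absolute continuity and the statements about $V$ now follow from the theorem of F.~and M.~Riesz \cite[\S3.4]{D} and from \eqref{eq:incr}.
\end{proof}

\subsection{An invariant cone field}
Since $V\in\mathrm{H}^1$ is not identically zero, $\log|V|$ is integrable on $S^1$. By \eqref{eq:cocycle} and the ergodic theorem, the vector $V(\zeta)$ has Lyapunov exponent zero in both time directions for almost every $\zeta\in S^1$. The Oseledets splitting of the cocycle $A$ over the rotation of $S^1$ is therefore
\[
\C V(\zeta)\oplus E^s(\zeta),
\]
with exponents $0$ and $\log|\nu|$. So far this splitting is only measurable.

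Let $\cT\subset S^1\times S^3$ be the support of the image of Lebesgue measure under $\zeta\mapsto(\zeta,V(\zeta)/|V(\zeta)|)$. It is invariant under the homeomorphism
\[
\hat A(\zeta,u)=\big(\mu\zeta,\ A(\zeta)u/|A(\zeta)u|\big),
\]
and all of its fibers $\cT_\zeta$ are non-empty. Let $C(\zeta)\subset\C^2$ be the real convex cone generated by $\cT_\zeta$. Then
\[
A(\zeta)C(\zeta)=C(\mu\zeta).
\]

Over $J$ we have $\Re\ell\geq1$ on $\cT$, and every orbit of the rotation visits $J$. So every $\zeta$ has a neighbourhood over which some real linear functional is at least $1$ on $\cT$. This has two consequences. First, $C(\zeta)\setminus\{0\}$ lies in an open real half-space. Second, the set
\[
\{(\zeta,u):u\in C(\zeta)\}
\]
is closed. Indeed, each $u\in C(\zeta)$ is a non-negative combination of four vectors of $\cT_\zeta$, and the functional bounds the coefficients.

For almost every $\zeta$, let $\ell_\zeta$ be the complex linear functional with kernel $E^s(\zeta)$ and $\ell_\zeta(V(\zeta))=1$.

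\begin{lem}\label{lem:real}
For almost every $\zeta$, the functional $\ell_\zeta$ is real and non-negative on $C(\zeta)$.
\end{lem}

\begin{proof}
Choose $w(\zeta)\in E^s(\zeta)$ with $\det(V(\zeta),w(\zeta))=1$. Then $A(\zeta)w(\zeta)=\mu\nu\,w(\mu\zeta)$. For $a\in\C$, consider the measurable function
\[
f_a(\zeta)=\inf\{|a'-a|+|b|:\ a'V(\zeta)+bw(\zeta)\in C(\zeta)\}.
\]
Invariance of the cones gives $f_a(\mu\zeta)\leq f_a(\zeta)$. By ergodicity, $f_a$ is constant almost everywhere. Since $f_a$ is $1$-Lipschitz in $a$, there is a single invariant set $G$ of full measure on which every $f_a$ is constant.

Let $\zeta\in G$ and $aV(\zeta)+bw(\zeta)\in C(\zeta)$, with $a\neq0$. Then $f_a(\mu^n\zeta)\leq|\nu|^n|b|$ for all $n\geq0$, so $f_a=0$ on $G$. That is, $aV(\zeta')\in C(\zeta')$ for all $\zeta'\in G$. The closed set $\{(\zeta',u):au\in C(\zeta')\}$ therefore contains $\cT$. By convexity,
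\[
aC(\zeta)\subset C(\zeta).
\]
For a non-zero $u\in C(\zeta)$, all the vectors $a^nu$, $n\geq0$, thus lie in one open half-space. This is only possible if $a>0$.
\end{proof}

\begin{lem}\label{lem:ray}
For every $\zeta\in S^1$, the cone $C(\zeta)$ meets each complex line through the origin in at most one ray.
\end{lem}

\begin{proof}
The cone $C(\zeta)$ does not contain opposite rays. So if the lemma fails, then for some $0<\omega<\pi$ the set
\[
X=\{(\zeta,u)\in S^1\times S^3:\ u\in C(\zeta),\ e^{i\omega}u\in C(\zeta)\}
\]
is non-empty. It is compact and $\hat A$-invariant, and hence projects onto $S^1$. By Lemma~\ref{lem:real}, its fiber $X_\zeta$ lies in $E^s(\zeta)$ for almost every $\zeta$.

Every invariant probability measure on $X$ projects to Lebesgue measure. The function $\log|A(\zeta)u|$ therefore has integral $\log|\nu|$ for all such measures, and
\[
\tfrac1n\log|A_n(\zeta)u|\to\log|\nu|\qquad\text{uniformly on }X.
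\]
For $u,u'\in X_\zeta$ we obtain
\[
|\nu|^n|\det(u,u')|=|\det(A_n(\zeta)u,A_n(\zeta)u')|\leq|\nu|^{2n}e^{o(n)},
\]
so $\det(u,u')=0$. Thus $X_\zeta$ spans a single complex line $E(\zeta)$. The field $E$ has a closed graph, so it is continuous, and it has uniform exponent $\log|\nu|$.

By Lemmas~\ref{lem:inj} and~\ref{lem:compl}, $E$ has a continuous invariant complement $E'$ with uniform exponent $0$. By uniqueness of the Oseledets splitting, $V(\zeta)\in E'(\zeta)$ almost everywhere. As $E'$ is continuous, $\cT_\zeta$, and hence $C(\zeta)$, lies in $E'(\zeta)$ for every $\zeta$. This contradicts $X_\zeta\subset C(\zeta)\cap E(\zeta)$.
\end{proof}

\begin{prop}\label{prop:growth}
There is a constant $M>0$ such that
\[
M^{-1}(1-|z|)^{1/6}\leq|\phi'(z)|\leq M(1-|z|)^{-1/6}\qquad\text{for all }z\in\D.
\]
\end{prop}

\begin{proof}
Fix a point $\zeta_0$ as in Lemma~\ref{lem:real}. We first find a complex linear functional $L$ with $L\neq0$ and $|\arg L|<\pi/24$ on $\cT_{\zeta_0}$. By Lemma~\ref{lem:ray}, the functional $\ell_{\zeta_0}$ vanishes on at most one vector $u_0\in\cT_{\zeta_0}$. If there is no such vector, take $L=\ell_{\zeta_0}$. Otherwise take $L=\ell_{\zeta_0}+\eps\langle\,\cdot\,,u_0\rangle$. On a fixed small neighbourhood of $u_0$ in $\cT_{\zeta_0}$, this works for every $\eps>0$. Outside of that neighbourhood $\ell_{\zeta_0}$ has a positive lower bound, so it works for small $\eps$.

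By compactness of $\cT$, there are an open arc $J_1\ni\zeta_0$ and a constant $M_1$ such that, for almost every $\zeta\in J_1$, the vector $V(\zeta)$ lies in the closed convex cone
\[
P=\{u:\ |\Im L(u)|\leq\tan(\pi/24)\Re L(u),\quad|u|\leq M_1\Re L(u)\}.
\]
Let $\zeta_1\in J_1$ be a Lebesgue point of $V$ with $\Re L(V(\zeta_1))>0$, and put $\Omega=\{z\in\D:|z-\zeta_1|<\rho\}$. Write $V=V_1+V_2$, where $V_1$ and $V_2$ are the Poisson integrals of the boundary values of $V$ over $J_1$ and over its complement. Then $V_1$ takes values in $P$. For small $\rho$ and $z\in\Omega$,
\[
\Re L(V_1(z))\geq c\,\frac{1-|z|}{\rho}\qquad\text{and}\qquad|V_2(z)|\leq c'(1-|z|),
\]
with $c,c'>0$ independent of $\rho$. For the first inequality, integrate only over the arc $|\zeta-\zeta_1|<\rho$. There the Poisson kernel is at least $(1-|z|)/(4\rho^2)$, and the integral of $\Re L(V)$ is comparable to $\rho$. Hence we can fix $\rho$ so small that
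\[
|\arg L(V)|<\pi/12\qquad\text{and}\qquad0<|V|\leq2M_1|L(V)|\qquad\text{on }\Omega.
\]

The holomorphic function $L(V)^6$ has positive real part on $\Omega$. Apply the Schwarz lemma to it on the disks of radius $\rho/4$ which are internally tangent to $S^1$ at points close to $\zeta_1$. We find that near $\zeta_1$ the modulus $|L(V(z))|^6$ lies between constant multiples of $1-|z|$ and $(1-|z|)^{-1}$. This is the required estimate in a neighbourhood of $\zeta_1$. By \eqref{eq:cocycle}, it also holds near each point $\mu^n\zeta_1$, and finitely many rotated copies of the neighbourhood cover $S^1$. On compact subsets of $\D$ it holds because $\phi'\neq0$.
\end{proof}

\subsection{Normal contraction along the closed Siegel disk}\label{sec:wronskian}

\begin{prop}\label{prop:split}
The tangent line $\sigma(z)=\C\phi'(z)$ extends continuously to $\overline\D$. It defines an invariant line field $E^c$ over $\overline\Delta$ with uniform exponent $0$, which has a continuous invariant complement with uniform exponent $\log|\nu|$.
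\end{prop}

\begin{proof}
Differentiating \eqref{eq:cocycle}, we get
\[
\mu^2\phi''(\mu z)=A(z)\phi''(z)+B(z),\qquad\text{where }B(z)=D^2H_{\phi(z)}(\phi'(z),\phi'(z)).
\]
Hence the Wronskian $W=\det(\phi',\phi'')$ satisfies
\[
\mu^3W(\mu z)=\mu\nu\,W(z)+\det\big(A(z)\phi'(z),B(z)\big).
\]
Take the maximum over a circle $|z|=r$. Since $\Delta$ is bounded, we obtain
\[
(1-|\nu|)\max_{|z|=r}|W|\leq\mathrm{const}\cdot\max_{|z|=r}|\phi'|^3.
\]
The derivative of $\sigma:\D\to\mathbb{CP}^1$ has norm $|W|/|\phi'|^2$ in the Fubini--Study metric. By Proposition~\ref{prop:growth}, this is $O((1-|z|)^{-5/6})$, which is integrable along radii. So $\sigma(r\zeta)$ converges uniformly as $r\to1$.

The function $\log\|A(z)|_{\sigma(z)}\|$ is now continuous on $\overline\D$. In $\D$ it equals $\log|\phi'(\mu z)|-\log|\phi'(z)|$. Therefore it has mean zero on every circle $|z|=r<1$, and by continuity also on $S^1$. Thus its integral vanishes for every invariant measure of the rotation of $\overline\D$, and $E^c$ has uniform exponent $0$. Lemma~\ref{lem:compl} gives the complement.
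\end{proof}

\begin{proof}[Proof of Main Theorem, part \textup{(1)}]
Suppose that $\partial\Delta$ is not nowhere Lipschitz, so that the above results apply. We have $V(\zeta)\in\sigma(\zeta)$ almost everywhere, and hence $\cT_\zeta\subset\sigma(\zeta)$ for all $\zeta$. By Lemma~\ref{lem:ray}, $\cT_\zeta$ consists of a single unit vector $T(\zeta)$. It is continuous in $\zeta$, since $\cT$ is compact. The curve $t\mapsto\phi(e^{it})$ is a Jordan curve by Lemma~\ref{lem:inj}. It is absolutely continuous with derivative $|V|T$, and $|V|>0$ almost everywhere. Its parametrization by arc length therefore has the continuous derivative $T$.
\end{proof}

\subsection{The boundary of the Siegel disk is nowhere Lipschitz}

\begin{proof}[Proof of Main Theorem, part \textup{(2)}]
Let $\theta\in\cH$, and suppose that $\partial\Delta$ is not nowhere Lipschitz. By Proposition~\ref{prop:split} and Lemma~\ref{lem:inj}, Theorem~\ref{thm:bc} applies to the closed topological disk $K=\overline\Delta$. Let $S$ be the resulting real surface. By the Schoenflies theorem, $K$ has arbitrarily small neighbourhoods $N$ in $S$ which are open topological disks. Take one with $H(N)\subset S$.

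We claim that if $N$ is small, then the iterates of $H|_S$ have uniformly bounded dilatation along orbit segments in $N$. The splitting over $K$ is dominated. So near $K$ there is a field of complex cones around $E^c$, whose images under $DH^j$, along orbits which stay near $K$, have diameter $O(\lambda^j)$ in $\mathbb{CP}^1$ for some $\lambda<1$. For small $N$ these cones contain the tangent planes of $N$. Hence, if $p,H(p),\dots,H^j(p)\in N$, the unit vectors of $T_{H^j(p)}S$ span complex lines which are $O(\lambda^j)$-close to each other. For a unit vector $u$, the length $|DH\,u|$ is a Lipschitz function of the complex line $\C u$ alone. So the dilatation of $H|_S$ at $H^j(p)$, in the Euclidean metric, is $1+O(\lambda^j)$. The product of these numbers is bounded, which proves the claim.

We now apply the circumcenter construction of Sullivan and Tukia (see \cite{T}). For $p\in N$, take the maximal interval of integers containing $0$ on which $H^n(p)\in N$. Pull back the Euclidean conformal structure by these iterates. We obtain a subset of the hyperbolic plane of conformal structures on $T_pS$, at uniformly bounded distance from the Euclidean one. Its circumcenter defines a bounded measurable conformal structure on $N$, and $H$ preserves this structure on $N\cap H^{-1}(N)$.

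By the measurable Riemann mapping theorem and the uniformization theorem, there is a locally quasiconformal embedding $\tau:N\to\C$ which takes this structure to the standard one. The map $H$ preserves the orientation of $\Delta$, and hence that of $S$ near $K$. So $\tau\circ H\circ\tau^{-1}$ is holomorphic and univalent near $\tau(K)$. By Theorem~\ref{thm:ghys}, there is an open topological disk $X$ with
\[
K\subset X\subset N\qquad\text{and}\qquad H(X)=X.
\]

Every point of $X$ has its whole backward orbit in $N$. By the cone estimate above, all tangent planes of $X$ are complex lines. Thus $X$ is a complex curve. It is bounded and simply connected, so there is a biholomorphism $\psi:\D\to X$ with $\psi(0)=\phi(0)$. It conjugates $H|_X$ to a rotation, which must be $z\mapsto\mu z$. The map $\psi^{-1}\circ\phi$ commutes with this rotation, so it has the form $z\mapsto cz$. Moreover $|c|<1$, since $K$ is compact in $X$. Hence $\phi(z)=\psi(cz)$ has radius of convergence greater than $1$. This contradicts \S\ref{sec:siegel}, and so $\partial\Delta$ is nowhere Lipschitz.

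Finally, for a functional $\ell$ with coefficients in $\mathbb{Q}(i)$ and $n\geq1$, consider the set of $p\in\partial\Delta$ such that \eqref{eq:lip} holds for all $p'\in\partial\Delta$ with $|p-p'|<1/n$. This set is closed, and by what we have proved it has empty interior in $\partial\Delta$. Every point at which $\partial\Delta$ has a tangent line belongs to one of these countably many sets.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}

\subsection{The radius of convergence}
Fix $\nu$ and write $H_\theta=H_{\mu,\nu}$, where $\mu=e^{2\pi i\theta}$. For irrational $\theta$, equation \eqref{eq:lin} has a unique formal solution $\phi_\theta$ with $\phi_\theta(0)=0$ and $\phi_\theta'(0)=(\mu,1)$. Let $r(\theta)$ be its radius of convergence, and put $r(\theta)=0$ for rational $\theta$. By \S\ref{sec:siegel}, the maps $\phi_\theta$ are bounded on their disks of convergence, uniformly in $\theta$. In particular, $r$ is bounded.

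\begin{lem}\label{lem:usc}
If $\theta_k\to\theta$ and $r(\theta_k)\geq\rho>0$, then $r(\theta)\geq\rho$, and $\phi_{\theta_k}\to\phi_\theta$ locally uniformly in $\D_\rho$. In particular, $r$ is upper semicontinuous.
\end{lem}

\begin{proof}
The maps $\phi_{\theta_k}$ form a normal family on $\D_\rho$, and every limit is a normalized solution of \eqref{eq:lin} for $H_\theta$. If $\theta$ were rational, an iterate of $H_\theta$ would have a curve of fixed points. So $\theta$ is irrational, and the limit is $\phi_\theta$.
\end{proof}

\begin{lem}\label{lem:lsc}
If $r(\theta)>0$, then $\limsup_{\theta'\downarrow\theta}r(\theta')\geq r(\theta)$.
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the distance to the nearest integer. Let $q$ be a large denominator of a convergent of $\theta$, so that $\|k\theta\|>1/(2q)$ for $0<k<q$. The set of $\theta'$ modulo $1$ with $\|k\theta'\|<k^{-5}$ for some $k\geq q$ has measure less than $q^{-3}$. Choose $\theta'\in(\theta,\theta+q^{-3})$ outside of this set. Put $\kappa_0=1/(4q)$, and $\kappa_j=(2^jq)^{-5}$ for $j\geq1$. Then
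\begin{equation}\label{eq:dioph}
\|k\theta'\|\geq\kappa_j\qquad\text{for }0<k<2^jq,\quad j\geq0.
\end{equation}

Fix $0<s<1$. Scale the linearization $\Phi$ of $H_\theta$ so that $\Phi(z,0)=\phi_\theta(s\,r(\theta)z)$. On a neighbourhood of the closed unit bidisk, $\Phi^{-1}\circ H_{\theta'}\circ\Phi$ is $O(q^{-3})$-close to $\operatorname{diag}(\mu,\nu)$. After a linear conjugacy which is $O(q^{-3})$-close to the identity, it takes the form $\Lambda+f$. Here $\Lambda=\operatorname{diag}(\lambda,\nu)$ with $\lambda=e^{2\pi i\theta'}$, and $f$ has no constant or linear terms and has Taylor coefficients which are uniformly $O(q^{-3})$.

Let $\psi(z)=(z,0)+\sum_{n\geq2}\psi_nz^n$ be the formal solution of $\psi(\lambda z)=(\Lambda+f)(\psi(z))$. Then $(\lambda^n-\Lambda)\psi_n$ is the $n$-th coefficient of $f\circ\psi$. The inverse of $\lambda^n-\Lambda$ has norm $O(q\,d_n)$, where
\[
d_n=\max\Big(1,\ \frac{\kappa_0}{2\|(n-1)\theta'\|}\Big).
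\]
Thus, in the maximum norm, and with $\eta=O(q^{-2})$,
\[
|\psi_n|\leq\eta\,d_n\sum_{k\geq2}(k+1)\sum_{n_1+\dots+n_k=n}|\psi_{n_1}|\cdots|\psi_{n_k}|.
\]
By induction, $|\psi_n|\leq c_nD_n$, with $c_n$ and $D_n$ defined as follows. The series $c(z)=\sum_{n\geq1}c_nz^n$ solves
\[
c=z+\eta\sum_{k\geq2}(k+1)c^k.
\]
The number $D_n$ is the maximum of $\prod_vd_{m(v)}$ over rooted trees with $n$ leaves in which every inner vertex has at least two children. The product runs over inner vertices, and $m(v)$ is the number of leaves below $v$.

We estimate $D_n$ by the counting argument of Siegel and Brjuno \cite{Br}. Call an inner vertex \emph{$j$-resonant} if $\|(m(v)-1)\theta'\|<\kappa_j/2$. By \eqref{eq:dioph}, such a vertex has $m(v)>2^jq$, and $m(v)-m(v')\geq2^jq$ for each of its $j$-resonant descendants $v'$. The $j$-resonant vertices form a forest under descent. To each vertex with at most one child in this forest, assign the leaves below it which are not below that child. These sets of leaves are disjoint, and each has at least $2^jq$ elements. In any forest, at least half of the vertices have at most one child. So there are at most $2n/(2^jq)$ vertices which are $j$-resonant.

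A vertex which is not $0$-resonant contributes the factor $1$. A vertex which is $j$-resonant but not $(j+1)$-resonant contributes at most $1/\kappa_{j+1}$. Hence
\[
\frac1n\log D_n\leq\sum_{j\geq0}\frac{2}{2^jq}\log\frac1{\kappa_{j+1}}=O\Big(\frac{\log q}{q}\Big).
\]
So $D_n\leq s^{-n}$ when $q$ is large. Also, for fixed $s_1\in(s,1)$ and large $q$, we have $s+\eta\sum_{k\geq2}(k+1)s_1^k\leq s_1$. Solving for $c$ by iteration then gives $c(s)\leq s_1$. Therefore $\psi$ converges on $\D_{s^2}$, with values in the unit bidisk. In the original coordinates this gives $r(\theta')\geq s^3r(\theta)-o(1)$ as $q\to\infty$. Now let $s\to1$.
\end{proof}

\subsection{Construction of smooth boundaries}
The rest of the argument is that of \cite{ABC}.

\begin{lem}\label{lem:ivp}
If $0<\rho<r(\theta)$, then there are $\theta'$ arbitrarily close to $\theta$ with $r(\theta')=\rho$.
\end{lem}

\begin{proof}
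Take a rational $\theta_1>\theta$ close to $\theta$. By Lemma~\ref{lem:usc}, there is a largest $\theta'\in[\theta,\theta_1]$ with $r(\theta')\geq\rho$. Since $\theta'<\theta_1$, Lemma~\ref{lem:lsc} gives $r(\theta')\leq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $J_0$ be a closed interval, and let $\theta_0$ be a Diophantine number in its interior. Choose a strictly decreasing sequence $\rho_k$ with $\rho_0=r(\theta_0)$ and with limit $\rho>0$.

Suppose that $\theta_k$ lies in the interior of $J_k$ and $r(\theta_k)=\rho_k$. By Lemmas~\ref{lem:ivp} and~\ref{lem:usc}, there is $\theta_{k+1}$ in the interior of $J_k$ with
\[
r(\theta_{k+1})=\rho_{k+1}\qquad\text{and}\qquad\|\phi_{\theta_{k+1}}-\phi_{\theta_k}\|_{C^k(\overline{\D}_\rho)}<2^{-k}.
\]
Choose a closed interval $J_{k+1}\subset J_k$ centered at $\theta_{k+1}$, of length less than $2^{-k}$, on which $r<\rho_k$.

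The limit $\theta$ of the $\theta_k$ lies in every $J_k$, so $r(\theta)\leq\rho$. By Lemma~\ref{lem:usc}, $r(\theta)=\rho$ and $\phi_\theta=\lim\phi_{\theta_k}$. Thus $H_\theta$ is semi-Siegel with Siegel disk $\phi_\theta(\D_\rho)$, and $\phi_\theta$ is $C^\infty$ on $\overline{\D}_\rho$. It is injective there by Lemma~\ref{lem:inj}. If $\phi_\theta'$ vanished at a point of the boundary circle, then by \eqref{eq:cocycle} it would vanish on the whole circle, and hence identically. So $\phi_\theta$ restricts to a $C^\infty$ embedding of this circle.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

\subsection{Preliminaries}
We use the notation of \S\ref{sec:renorm}. A \emph{word} is a sequence $w=e_1\dots e_k$ with $j(e_l)=i(e_{l+1})$. Put $i(w)=i(e_1)$, $j(w)=j(e_k)$, and
\[
\Psi_{n,w}=\Psi_{n,e_1}\circ\Psi_{n+1,e_2}\circ\dots\circ\Psi_{n+k-1,e_k}.
\]
Define the compositions $a_w$, $g_w$ and $\Psi_w$ in the same way. Since $|g_e'|\leq1/2$, for large $n$ the map $\Psi_{n,w}$ is defined on the whole $\eps_0$-neighbourhood of $\gamma_*(I_{j(w)})$. We have
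\[
\Psi_{n,w}\circ\gamma_{n+k}=\gamma_n\circ a_w\qquad\text{and}\qquad g_w\circ\chi=\chi\circ a_w.
\]
By the Cauchy estimates, $\Psi_{n,w}\to\Psi_w$ in $C^1$ on smaller neighbourhoods, for each fixed $w$. Set
\[
L_w=\max_{\chi(I_{j(w)})}|g_w'|,\qquad Z_k(t)=\sum_{|w|=k}L_w^t,
\]
and
\[
d=\inf\{t>0:\ Z_k(t)<1\text{ for some }k\}.
\]
The number $d$ does not depend on $\nu$. It therefore suffices to prove that $\HD(\partial\Delta_\nu)=d$ for all $|\nu|<\delta$, including $\nu=0$.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
We have $\HD(\partial\Delta_\nu)\leq d$.
\end{prop}

\begin{proof}
Suppose $Z_k(t)<1$, and choose $\eta>0$ with $Z:=\sum_{|w|=k}(L_w+\eta)^t<1$. The derivative of $\Psi_w$ at a diagonal point $(x,x)$ has norm $|g_w'(x)|$. Hence there is $\rho>0$ with the following property. For all large $n$ and all $w$ of length $k$, the map $\Psi_{n,w}$ is Lipschitz with constant $L_w+\eta<1$ on every subset of $\gamma_{n+k}(I_{j(w)})$ of diameter less than $\rho$.

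Since the $\gamma_n$ converge uniformly, we can divide $I_1$ and $I_2$ into a total of $N$ intervals whose images under all $\gamma_n$ have diameter less than $\rho$. Fix a large $n$. Map these pieces of $\gamma_{n+lk}(I)$ to level $n$ by all words of length $lk$, using $k$ letters at a time. We obtain a cover of $\gamma_n(I)$ for which the sum of the $t$-th powers of the diameters is at most $N\rho^tZ^l$. This tends to zero as $l\to\infty$.
\end{proof}

\subsection{The lower bound}
The maps $g_e$ may have critical points on the arc. We avoid them by passing to a subsystem, as in Katok's construction of horseshoes \cite{K}. For the ergodic theory used below, see \cite{W}.

\begin{lem}\label{lem:horseshoe}
Let $0<t<d$. There exist $i\in\{1,2\}$, a disk $B=\D(x_0,3r)$ with $x_0\in\chi(I_i)$ and $r<\eps_0/8$, a number $0<b<1$, and a set $\mathcal W$ of at least $b^{-t}$ words of the same length, such that:
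\begin{enumerate}
\item $i(w)=j(w)=i$ for $w\in\mathcal W$, and the intervals $a_w(I_i)$ are pairwise disjoint;
\item $\Psi_w(x,y)=(g_w(x),g_w(x))$ for $w\in\mathcal W$;
\item $g_w(B)\subset\D(x_0,2r)$, and $|g_w(x)-g_w(x')|\geq2b|x-x'|$ for $w\in\mathcal W$ and $x,x'\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the left shift on the space of bi-infinite words $\omega=(e_l)_{l\in\mathbb Z}$. Let $x(\omega)$ be the common point of the arcs $\chi(a_{e_1\dots e_k}(I_{j(e_k)}))$, $k\geq1$. Then $g_{e_0}(x(\omega))=x(T^{-1}\omega)$. The function
\[
F(\omega)=\log|g_{e_0}'(x(\omega))|
\]
is continuous, with values in $[-\infty,-\log2]$. For the word $w_k(\omega)=e_{1-k}\dots e_0$ we have
\[
\log|g'_{w_k(\omega)}(x(\omega))|=\sum_{l=0}^{k-1}F(T^{-l}\omega).
\]

Fix $t'\in(t,d)$, so that $Z_k(t')\geq1$ for all $k$. For a given word $w=w_k(\omega)$, the point $x(\omega)$ ranges over all of $\chi(I_{j(w)})$. Hence each continuous potential $t'\max(F,-N)$ has non-negative pressure. By the variational principle and upper semicontinuity of the entropy $h$, there are invariant measures $m_N$ with
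\[
h(m_N)+t'\int\max(F,-N)\,dm_N\geq0.
\]
By semicontinuity and monotone convergence, a weak limit $m$ of the $m_N$ satisfies $h(m)+t'\int F\,dm\geq0$. Passing to an ergodic component, we may assume that $m$ is ergodic. In particular, $F$ is $m$-integrable. Writing $h=h(m)$ and $\lambda=-\int F\,dm$, we have $h\geq t'\lambda>0$.

For almost every $\omega$, the numbers $F(T^{-l}\omega)$ are finite and are $o(l)$. Hence
\[
R(\omega)=\sum_{l\geq0}2^{-l}e^{-F(T^{-l}\omega)}<\infty.
\]
If $|x-x(\omega)|<4r<\eps_0/2$, then $g_{w_l(\omega)}(x)$ lies within $2^{-l}\cdot4r$ of $x(T^{-l}\omega)$. By the chain rule, the ratio $g'_{w_k(\omega)}(x)/g'_{w_k(\omega)}(x(\omega))$ is a product of factors $1+O(r2^{-l}e^{-F(T^{-l}\omega)})$. If $rR(\omega)$ is small, we conclude that
\begin{equation}\label{eq:dist}
\left|\frac{g'_{w_k(\omega)}(x)}{g'_{w_k(\omega)}(x(\omega))}-1\right|\leq\frac12\qquad\text{for all }k\geq1\text{ and }|x-x(\omega)|<4r.
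\end{equation}

We can thus choose $r$, $i$, $x_0\in\chi(I_i)$ and a set $G$ of positive measure, on which \eqref{eq:dist} holds, $j(e_0)=i$, and $|x(\omega)-x_0|<r$. By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, we may also assume that
\[
\tfrac1k\log|g'_{w_k(\omega)}(x(\omega))|\to-\lambda
\quad\text{and}\quad
\tfrac1k\log m\{\omega':w_k(\omega')=w_k(\omega)\}\to-h
\]
uniformly on $G$.

Choose $\eps>0$ with $h-2\eps\geq t(\lambda+\eps)$. By ergodicity, there are arbitrarily large $k$ with $m(G\cap T^kG)\geq m(G)^2/2$. For such large $k$, there are at least $e^{k(h-\eps)}$ distinct words $w=w_k(\omega)$ with $\omega\in G\cap T^kG$. They satisfy $i(w)=j(w)=i$. Moreover, $g_w(x(\omega))=x(T^{-k}\omega)\in\D(x_0,r)$ and $|g_w'|\leq2^{-k}$. Together with \eqref{eq:dist}, this gives (3) with $b=e^{-k(\lambda+\eps)}$.

Property (2) holds unless all letters of $w$ are exceptional, which excludes at most one word. The intervals $a_w(I_i)$ have disjoint interiors, so keeping every second one gives (1). For large $k$, at least $e^{k(h-2\eps)}\geq b^{-t}$ words remain.
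\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Proposition~\ref{prop:upper}, it remains to show that $\HD(\partial\Delta_\nu)\geq t$ for $0<t<d$. Take $\mathcal W$ from Lemma~\ref{lem:horseshoe}, and let $k$ be the length of its words. Let $Y\subset I_i$ be the Cantor set generated by the maps $a_w$, $w\in\mathcal W$. By (3), $\chi(Y)$ lies in the closure of $\D(x_0,2r)$. Hence for all large $n$,
\[
\gamma_n(Y)\subset B'\times B',\qquad\text{where }B'=\D(x_0,5r/2).
\]

Call a pair of points $(x,y)$, $(x',y')$ \emph{horizontal} if $|y-y'|\leq2|x-x'|$, and call $|x-x'|$ its \emph{width}. For all large $n$ and $w\in\mathcal W$, the map $\Psi_{n,w}-\Psi_w$ is $(b/4)$-Lipschitz on $B'\times B'$. By (2) and (3), $\Psi_{n,w}$ then takes horizontal pairs in $B'\times B'$ to horizontal pairs, and multiplies their widths by at least $b$. Furthermore, $\chi$ is injective and $\gamma_n\to(\chi,\chi)$. So there is $c>0$ such that, for all large $n$, the images under $\gamma_n$ of two points from different intervals $a_w(I_i)$, $w\in\mathcal W$, form a horizontal pair of width at least $c$.

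Fix a large $n$. Suppose that the addresses of $s,s'\in Y$ in $\mathcal W^{\mathbb N}$ first differ in position $l+1$. Then $\gamma_n(s)$ and $\gamma_n(s')$ are obtained from a horizontal pair in $\gamma_{n+lk}(Y)$ of width at least $c$ by applying $l$ maps of the above kind. Therefore
\[
|\gamma_n(s)-\gamma_n(s')|\geq c\,b^l.
\]
Push the uniform Bernoulli measure on $\mathcal W^{\mathbb N}$ forward to $\gamma_n(Y)$. A set of diameter less than $c\,b^l$ has measure at most $|\mathcal W|^{-l}\leq b^{lt}$. By the mass distribution principle, $\HD(\partial\Delta_\nu)\geq\HD(\gamma_n(Y))\geq t$.
\end{proof}

\end{document}
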